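\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp binding threshold for two particles with quasiperiodic long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two spinless fermions on an infinite chain with hopping $J$ and interaction $\Delta\cos(2\pi\beta r+\phi)$ at distance $r$. For every Diophantine $\beta$, including the golden mean, and every phase $\phi$, we prove that the pair stays bound for all times if and only if $\Delta\ge4J$. Above this threshold, the distribution of the distance has a stretched-exponential tail that is uniform in time. Below it, the pair dissociates ballistically with positive probability. For almost every phase, this probability averaged over initial separations is exactly $(2/\pi)\arccos(\Delta/4J)$. The main step is a localization theorem for the semi-infinite Aubry-Andr\'e chain at fixed frequency and fixed phase. It holds even at phases for which the two-sided chain has no localized states.
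\end{abstract}

\maketitle

\section{Introduction}

Atoms coupled to a cavity mode can interact through a potential that oscillates with their separation and does not decay~\cite{cavity}. If its period is incommensurate with the lattice, the interaction is quasiperiodic while the Hamiltonian remains translation invariant. Particles may then be held together by interference, an idea explored for random interactions~\cite{matus} and for many-body systems~\cite{mondaini}.

Zou~\cite{zou1} found by exact diagonalization of short open chains that two fermions with such an interaction walk at a nearly constant distance. That work extracted a characteristic strength $\Delta_0=7.58J$ at time $10/J$ and suggested that the effect survives on infinite chains and for hard-core bosons. A sequel~\cite{zou2} reduced the problem at total momentum $K$ to a semi-infinite Aubry-Andr\'e (AA) chain and read off the critical value $4J|\cos(K/2)|$ from the AA criterion~\cite{aa}. Its finite-size data for particles at definite positions showed a smooth crossover.

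The AA criterion does not by itself decide the long-time behavior. The two-sided chain is localized above the critical value for almost every phase~\cite{jit}, but it has no eigenstates for a dense set of resonant phases~\cite{js}. Recent arithmetic results~\cite{gj,complete} also concern two-sided chains, and a boundary shifts the levels and creates new resonances. The method of Bourgain and Goldstein~\cite{bg} adapts to a half-line~\cite{wd}, but it discards an unspecified set of frequencies and so gives no conclusion at the golden mean. Known results do give localization at $\phi=0$, where the half-line is the odd sector of a symmetric two-sided chain~\cite{jks,liu}.

In this work, we prove that the threshold is exactly $4J$ for every phase and every Diophantine frequency, with bounds that hold for all times. Resonances are removed using the total momentum, over which a Fock state is already averaged. To our knowledge, the resulting half-line theorem is new. We use polynomial interpolation in the phase, due to Jitomirskaya~\cite{jit}, and Cartan's estimate, which Goldstein and Schlag applied to resonances~\cite{gs}. The additional ingredient is a controlled continuation of eigenvalues to complex hopping.

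\section{Model}

The Hamiltonian on the infinite chain is
\begin{equation}
\hat H=-J\sum_i(\hat c_i^\dagger\hat c_{i+1}+{\rm H.c.})+\sum_{i<j}U(j-i)\hat n_i\hat n_j,
\end{equation}
with $U(r)=\Delta\cos(2\pi\beta r+\phi)$ and $J,\Delta>0$. Hard-core bosons have the same matrix elements in the ordered basis $i<j$, so all results apply to them.

Let $\|z\|$ be the distance from $z$ to the integers. We assume that $\beta$ is Diophantine:
\begin{equation}
\|j\beta\|\ge2\kappa|j|^{-\tau}\qquad(j\ne0),\label{dc}
\end{equation}
for some $0<\kappa<1$ and $\tau\ge1$. The golden mean has $\tau=1$. We call $\phi$ \emph{nonresonant} if $\|\phi/\pi+m\beta\|\ge\kappa_1m^{-\tau_1}$ for some $\kappa_1,\tau_1>0$ and all integers $m\ge1$. Almost every $\phi$ is nonresonant. So is every rational multiple of $\pi$, by Eq.~\eqref{dc}.

Following Ref.~\cite{zou2}, we Fourier transform in the center of mass. After a gauge change by $(-1)^r$, the Hamiltonian at momentum $K\in[-\pi,\pi]$ is $(\Delta/2)h_g$, where
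\begin{gather}
(h_gu)(r)=g[u(r+1)+u(r-1)]+V(r)u(r),\\
V(r)=2\cos2\pi(\theta+r\beta),\qquad g=\frac{4J}{\Delta}\cos\frac K2.\nonumber
\end{gather}
Here $r\ge1$, $u(0)=0$, and $\theta=\phi/2\pi$. For an initial Fock state with separation $r_0$, the probability of distance $r$ at time $t$ is
\begin{equation}
P_t(r)=\int_{-\pi}^{\pi}\frac{dK}{2\pi}\,\big|\langle r|e^{-it\Delta h_g/2}|r_0\rangle\big|^2.\label{P}
\end{equation}
We define the dissociation probability by
\begin{equation}
p_{\rm dis}(r_0)=\lim_{d\to\infty}\lim_{T\to\infty}\frac1T\int_0^T\sum_{r>d}P_t(r)\,dt.
\end{equation}

\section{Two-particle correlated dynamics}

\begin{theorem}\label{main}
Let $\beta$ satisfy Eq.~\eqref{dc}, and let $\phi$ and $r_0$ be arbitrary.

(a) If $\Delta>4J$, then
\begin{equation}
\sup_t\sum_{|r-r_0|\ge d}P_t(r)\le Ce^{-d^\sigma}\label{tail}
\end{equation}
for all $d\ge r_0^{1/\sigma}$. Here $\sigma>0$ depends only on $\tau$, and $C$ only on $\beta$ and $\Delta/J$. For nonresonant $\phi$, the bound holds for all $d\ge(\ln2r_0)^{1/\sigma}$, with $C$ depending also on $\phi$.

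(b) If $\Delta=4J$, the left side of Eq.~\eqref{tail} still tends to zero as $d\to\infty$.

(c) If $\Delta<4J$, then
\begin{equation}
0<p_{\rm dis}(r_0)\le\frac2\pi\arccos\frac{\Delta}{4J},\label{dis}
\end{equation}
and the time average of $\langle r^2\rangle$ over $[0,T]$ is at least $cT^2$ for some $c>0$ and all large $T$. For almost every $\phi$, the mean of $p_{\rm dis}(r_0)$ over $1\le r_0\le M$ converges to the upper bound as $M\to\infty$.
\end{theorem}

In particular, every moment of the distance is bounded in time when $\Delta>4J$. The theorem rests on an estimate for
\[
\mathcal A_g(r,n)=\sup_t|\langle n|e^{-ith_g}|r\rangle|,
\]
which is symmetric in $r$ and $n$.

\begin{theorem}\label{half}
There is $\sigma'>0$, depending only on $\tau$, such that for $0<g_0<1$ and $1\le r<n$,
\begin{equation}
\int_0^{g_0}\mathcal A_g(r,n)\,dg\le Ce^{-(n-r)^{\sigma'}}
\end{equation}
in each of the following cases:

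(i) $\phi$ is arbitrary and $n\ge r^{1/\sigma'}$;

(ii) $\phi$ is nonresonant and $n-r\ge(\ln n)^{1/\sigma'}$.

The constant depends on $g_0$ and $\beta$, and in case (ii) also on $\phi$.
\end{theorem}

Thus $\sum_n\mathcal A_g(1,n)<\infty$ for almost every $g\in(0,1)$. The vector $|1\rangle$ is cyclic, so the RAGE theorem~\cite{cfks} shows that \emph{for every phase, $h_g$ has pure point spectrum for almost every $g\in(0,1)$}.

To obtain Theorem~\ref{main}(a), put $g_m=4J/\Delta$. The density of $g$ in Eq.~\eqref{P} is $(2/\pi)(g_m^2-g^2)^{-1/2}$. If $0\le f\le1$ and $\int_0^{g_m}f\,dg\le\varepsilon$, splitting the integral at $g_m-\varepsilon$ gives
\begin{equation}
\int\frac{dK}{2\pi}f\le C(\varepsilon/g_m)^{1/2}.\label{conv}
\end{equation}
Apply this to $f=\mathcal A_g^2$, use Theorem~\ref{half} with $g_0=g_m$, and sum over the final distance. This proves part (a) with $\sigma=\sigma'/2$. Part (b) follows because, at $g_m=1$, the weight of the momenta with $g>g_0$ vanishes as $g_0\to1$. Part (c) is proved in Sec.~\ref{phase}.

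At strong interaction the distance is exactly constant with high probability. For nonresonant $\phi$ and $\Delta\ge8J$,
\begin{equation}
\sup_t[1-P_t(r_0)]\le C(J/\Delta)^2\ln^C(\Delta/J),\label{strong}
\end{equation}
where $C$ depends on $\beta$, $\phi$, and $r_0$. Indeed, $[V,e^{-ith_g}]=-[h_g-V,e^{-ith_g}]$ has norm at most $4g$, so
\[
\sum_r[V(r)-V(r_0)]^2P_t(r)\le16g_m^2.
\]
For $0<|r-r_0|<d$, we have $|V(r)-V(r_0)|\ge cd^{-C}$. The remaining distances contribute at most $Cg_m^{-1/2}e^{-d^\sigma}$, by Eq.~\eqref{conv} and Theorem~\ref{half} with $g_0=1/2$. The choice $d^\sigma=3\ln(\Delta/J)+\ln2r_0$ gives Eq.~\eqref{strong}.

\section{Origin of the confinement}\label{proof}

We now prove Theorem~\ref{half}. We expand $|n\rangle$ in approximate eigenstates and show that their energies rarely resonate with a box around $r$. This is checked at very small hopping and then propagated to all $g\le g_0$.

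\subsection{Scales and an auxiliary ring}

Set
\begin{gather*}
g_1=\frac{1+g_0}{2},\quad\lambda=\frac{1}{30}\ln\frac1{g_1},\quad\epsilon_k=e^{-\lambda k/4},\\
\delta=\frac1{\tau+2},\qquad B=4+\frac{12}{\delta}.
\end{gather*}
Constants $c,C>0$ depend only on $g_0$ and $\beta$ and may change from line to line.

Call a large number $s$ \emph{admissible} if $(\ln n)^2\le s$, $2s^B\le n-r$, and every integer $m$ with
\begin{equation}
|m|\le3n,\qquad\|2\theta+m\beta\|<e^{-s}\label{res}
\end{equation}
satisfies both of the following conditions.
\begin{enumerate}
\item[(A1)] Either $|m-2n|\le s$ or $|m-2n|>s^B$.
\item[(A2)] Either $|m-n-r|>s^B$, or else $r\le s$, $|m-n|\le s$, and $\|2\theta+m\beta\|\le e^{-s^B}$.
\end{enumerate}
By Eq.~\eqref{dc}, at most one $m$ satisfies Eq.~\eqref{res}. We will prove that, for admissible $s$,
\begin{equation}
\big|\{g\in[0,g_0]:\mathcal A_g(r,n)>Ce^{-cs}\}\big|\le Ce^{-cs}.\label{goal}
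\end{equation}

This implies Theorem~\ref{half} with $\sigma'=\frac12(B+1)^{-4}$, as follows. We may assume that $n-r$ is large. In case (ii), take $s=[(n-r)/2]^{1/B}$. Equation~\eqref{res} then forces $m\le0$, so $s$ is admissible.

In case (i), let $m$ minimize $\xi=\|2\theta+m\beta\|$ over $|m|\le3n$. The four values $s=n^{1/(B+1)^i}$, $1\le i\le4$, satisfy $s\ge r$ and give disjoint intervals $(s,s^{B+1}]$. One of these intervals contains none of the three numbers $|m-2n|$, $|m-n|$, and $\ln(1/\xi)$. That $s$ is admissible.

Fix an admissible $s$ and define, rounding up to integers,
\[
R=s^2,\qquad\ell=s^{4/\delta},\qquad a=s\ell.
\]
By Eq.~\eqref{dc}, $\beta$ has a continued-fraction convergent $\alpha=p/Q$ with $e^a\le Q\le Ce^{\tau a}$. Since $|\alpha-\beta|\le Q^{-2}$,
\begin{equation}
\|j\alpha\|\ge\kappa|j|^{-\tau}\qquad(0<|j|<Q).\label{dca}
\end{equation}
Choose $x$ within $1/Q$ of $\theta+n\beta$ with $2Qx\in\mathbb Z+\frac12$. Put $x_y=x+y\alpha$ and $v(y)=2\cos2\pi x_y$. Then
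\[
|v(y)-V(n+y)|\le C/Q\qquad(|y|\le Q).
\]
Let $\mathcal H_g$ be the Hamiltonian on the ring $-Q/2<y\le Q/2$ with potential $v$ and \emph{complex} hopping $g$ in both directions, $|g|\le g_1$. We extend its eigenvectors periodically to $\mathbb Z$.

Let $k_*$ be the smallest odd integer with $k_*\ge s$ and $\epsilon_{k_*}\le e^{-2s}$. Then $k_*\le Cs$. For $k\ge k_*$ and $|j|\le3k^3$,
\begin{equation}
\|2x+j\alpha\|\le\epsilon_k\ \Longrightarrow\ j=m_0,\quad|m_0|\le s,\label{NR}
\end{equation}
where $m_0=m-2n$. Indeed, $\|2x+j\alpha\|\ge1/(2Q)$ forces $k\le Ca$ and hence $|j|\le s^B$. Then $2n+j$ satisfies Eq.~\eqref{res}, and (A1) applies.

If $\|2x+m_0\alpha\|\le e^{-2s}$ with $|m_0|\le s$, we say that the ring has a \emph{mirror}, namely $y\mapsto m_0-y$.

\subsection{Eigenstates of the ring}

Let $D_k(z)$ be the determinant of the Hamiltonian minus $E$ on a box of $k$ sites with frequency $\alpha$ and midpoint phase $z$. By reflection it is even in $z$, and it is a monic polynomial of degree $k$ in $2\cos2\pi z$. For bounded arguments, it is Lipschitz in $(z,E,g)$ with constant $C^k$.

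For odd $k$, call a real phase $z$ \emph{$k$-singular} for $(g,E)$ if
\[
|D_k(z+j\alpha)|\le e^{-\lambda k}\quad\text{for all }|j|\le2k/5.
\]
A site $y$ is $k$-singular if $x_y$ is. Call a number $z$ \emph{$k$-resonant} if $\|z+j\alpha\|\le\epsilon_k$ for some $|j|\le k$. In these definitions, $k$ is always odd, larger than a constant, and less than $Q/8$. The next two lemmas are proved in Appendix~\ref{appA}.

\begin{lemma}\label{upper}
If $|g|\le g_1$ and $E$ is an eigenvalue of $\mathcal H_g$, then $|D_k(z)|\le e^{Ck^{1-\delta}}$ for all real $z$ and all $k<Q$.
\end{lemma}

\begin{lemma}\label{two}
If $z$ and $z'$ are $k$-singular for the same $(g,E)$, then $z-z'$ is $k$-resonant, or $z+z'$ is, or both $2z$ and $2z'$ are.
\end{lemma}

For a solution $u$ on an interval $[i,j]$ containing $y$, Cramer's rule reads
\begin{align}
D_{[i,j]}u(y)={}&\pm g^{y-i+1}D_{[y+1,j]}u(i-1)\nonumber\\
&\pm g^{j-y+1}D_{[i,y-1]}u(j+1),\label{cramer}
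\end{align}
where subscripts indicate the boxes. Since $g_1^{k/10}=e^{-3\lambda k}$, Lemma~\ref{upper} shows that every eigenvector satisfies
\begin{equation}
|D_k(x_y+j\alpha)u(y)|\le e^{-2\lambda k}\max_{|y'-y|\le k}|u(y')|\label{small}
\end{equation}
for $|j|\le2k/5$. A \emph{peak} of $(g,E)$ is a site where some eigenvector with this eigenvalue has maximal modulus. By Eq.~\eqref{small}, peaks are $k$-singular for every $k$.

Suppose that $y$ and $y'$ are $k$-singular ring sites, with $k\ge k_*$, $|y|,|y'|\le k^3$, and $\min(|y|,|y'|)\le Q/4$. Lemma~\ref{two} and Eqs.~\eqref{dca} and \eqref{NR} give
\begin{equation}
|y-y'|\le k\quad\text{or}\quad|y+y'-m_0|\le k.\label{sep}
\end{equation}
The second alternative requires a mirror.

Now let $u$ have a peak at $y$. Suppose that $M=\max(|y|,|y'|)$ is at least $R$ and at least $2\min(|y|,|y'|)$. Take $k$ to be an odd integer nearest to $M/10$. Then Eq.~\eqref{sep} fails, so $y'$ is not $k$-singular, and
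\begin{equation}
|u(y')|\le e^{-\lambda k}\max_{|y''-y'|\le k}|u(y'')|.\label{decay}
\end{equation}

For real $g$, choose a real orthonormal eigenbasis $u_\nu$ with energies $E_\nu$. Equation~\eqref{decay} has three consequences.
\begin{enumerate}
\item[(E1)] For $R'\ge R$, at most $CR'$ of the $u_\nu$ have a peak in $[-R',R']$, because each has at least half its weight in $[-2R',2R']$.
\item[(E2)] If $u_\nu$ has a peak in $[-R,R]$, then $|u_\nu(y)|\le e^{-ca}$ for $|y|=a,a+1$. We call these \emph{central} states.
\item[(E3)] The other states satisfy $\sum_\nu|u_\nu(0)|^2\le e^{-cR}$. To see this, group them by the value of $k$ in Eq.~\eqref{decay}. Completeness bounds each group by $(2k+1)e^{-2\lambda k}$.
\end{enumerate}

\subsection{Continuation in the hopping}

Let $I=[\max(1,r-\ell),r+\ell]$, and define
\[
F(E,g)=\det\big[(h_g-E)|_I\big].
\]
Changing the frequency from $\beta$ to $\alpha$, at fixed midpoint phase, changes this determinant by at most $C^\ell/Q\le1$. Lemma~\ref{upper} therefore gives
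\begin{equation}
|F(E,g)|\le e^\Lambda,\qquad\Lambda=C\ell^{1-\delta},\label{Fup}
\end{equation}
whenever $E$ is an eigenvalue of $\mathcal H_g$. The same bound holds for every subinterval of $I$.

For an open disc $\mathbb D$, let $X_{\mathbb D}$ be the curve of pairs $(g,E)$ with $g\in\mathbb D$ and $E$ an eigenvalue of $\mathcal H_g$. The next lemma says that peaks cannot move far along this curve. It is proved in Appendix~\ref{appB}.

\begin{lemma}\label{conf}
There is $\rho\in(0,g_1-g_0]$, depending only on $g_0$ and $\beta$, with the following property for large $s$. Let $\mathbb D$ have radius $\rho$ and center in $[0,g_0]$, and let $R\le R'\le s^{5/2}$. If a connected component of $X_{\mathbb D}$ contains a point with a peak in $[-R',R']$, then all peaks of all its points lie in $[-R'-R,R'+R]$.
\end{lemma}

Put $N=\lceil2g_0/\rho\rceil$. The starting point of the continuation is the following lemma, proved in Sec.~\ref{special}.

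\begin{lemma}\label{anchor}
There is $\tilde g\in[0,e^{-4s}]$ such that $|F(E,\tilde g)|\ge e^{-C\Lambda}$ for every eigenvalue $E$ of $\mathcal H_{\tilde g}$ with a peak in $|y|\le(N+2)R$.
\end{lemma}

For $0\le i\le N$, let $\mathbb D_i$ have center $ig_0/N$ and radius $\rho$. Let $Y_i$ be the union of those components of $X_{\mathbb D_i}$ that contain a point with a peak in $|y|\le(N+1-i)R$. Define
\begin{equation}
\Phi_i(g)=\prod_{E:(g,E)\in Y_i}e^{-\Lambda}F(E,g),
\end{equation}
counting algebraic multiplicities.

Since $Y_i$ is open and closed in $X_{\mathbb D_i}$, the function $\Phi_i$ is locally a determinant on the range of a Riesz projection. It is therefore holomorphic on $\mathbb D_i$ and has a constant number of factors. Lemma~\ref{conf} and (E1), applied at a real $g$, bound this number by $CR$. Each factor has modulus at most one by Eq.~\eqref{Fup}.

Lemma~\ref{conf} also gives $Y_i\subset Y_{i-1}$ over $\mathbb D_i\cap\mathbb D_{i-1}$. Together with Lemma~\ref{anchor}, this yields
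\begin{equation}
|\Phi_i|\ge|\Phi_{i-1}|\ \text{ on the overlap},\quad|\Phi_0(\tilde g)|\ge e^{-CR\Lambda}.\label{chain}
\end{equation}

We use Cartan's estimate in the following form~\cite{levin}. Let $\Phi$ be holomorphic with $|\Phi|\le1$ in a disc of radius $\rho$. Suppose that $|\Phi|\ge e^{-M}$ somewhere in the concentric disc of radius $\rho/2$. Then the real points of the smaller disc where $|\Phi|<e^{-TM}$ have total length at most $C\rho e^{-cT}$, with absolute constants.

Consecutive smaller discs share a real interval of length at least $\rho/2$. Taking $T$ to be a large constant, we can therefore pass the lower bound in Eq.~\eqref{chain} from each disc to the next. Since $N$ is fixed, every $|\Phi_i|$ is at least $e^{-CR\Lambda}$ somewhere in its smaller disc.

Now apply Cartan's estimate with $T=s$. Outside a subset of $[0,g_0]$ of measure $Ce^{-cs}$, every central state satisfies
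\begin{equation}
|F(E_\nu,g)|\ge e^{-CsR\Lambda}\ge e^{-C\ell/s}.\label{Flow}
\end{equation}

\subsection{The transition amplitude}

Fix a real $g$ for which Eq.~\eqref{Flow} holds. Define $\varphi_\nu(n+y)=u_\nu(y)$ for $|y|\le a$, and $\varphi_\nu=0$ elsewhere. Then
\[
|n\rangle=\sum_\nu u_\nu(0)\varphi_\nu.
\]
By (E3), the noncentral part of this sum has norm at most $e^{-cR}$. By (E2), each central term satisfies $\|(h_g-E_\nu)\varphi_\nu\|\le Ce^{-ca}$.

For a central state, let $w$ be column $r$ of the adjugate of $(h_g-E_\nu)|_I$, extended by zero. Then $\|w\|\le C^\ell$ and
\[
(h_g-E_\nu)w=F(E_\nu,g)|r\rangle+w'.
\]
The vector $w'$ is supported just outside $I$, at distance $\ell+1$ from $r$. Its entries are $\pm g^{\ell+1}$ times determinants of subintervals, so $\|w'\|\le2g_0^\ell e^\Lambda$. Because $h_g$ commutes with its evolution,
\[
|F(E_\nu,g)|\,|\langle\varphi_\nu|e^{-ith_g}|r\rangle|\le C^\ell e^{-ca}+2g_0^\ell e^\Lambda
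\]
for every $t$. Summing over at most $CR$ central states gives
\[
\mathcal A_g(r,n)\le CRe^{C\ell/s}\big(C^\ell e^{-cs\ell}+g_0^\ell e^\Lambda\big)+e^{-cR}.
\]
The right side is at most $Ce^{-cs}$, which proves Eq.~\eqref{goal}.

\section{Special regime of mirror resonance}\label{special}

We prove Lemma~\ref{anchor}, using the sine-product estimate of Appendix~\ref{appA}.

Suppose first that no solution of Eq.~\eqref{res} has $|m-n-r|\le s^B$. Take $\tilde g=0$. Then $E=v(y)$ at the peak $y$, and
\[
|F|=\prod_{j\in I}|2\sin\pi(\theta+j\beta+x_y)|\,|2\sin\pi(\theta+j\beta-x_y)|.
\]
Up to errors $O(1/Q)$, the two arguments are $2\theta+(j+n+y)\beta$ and $(j-n-y)\beta$. Both are at least $e^{-s}$ from the integers. Equation~\eqref{sine} gives $|F|\ge e^{-C\Lambda}$.

Otherwise the second alternative of (A2) holds. The potential near $n$ is then an almost exact mirror image of the potential near the origin. Such resonances destroy localization on the two-sided chain~\cite{js}. Here the condition $u(0)=0$, which comes from the Pauli principle, detunes the two copies.

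In this case $I=[1,r+\ell]$. Relabel the ring by $j=m-n-y$, and let $W(j)$ be its potential. For $|j|\le2\ell$, we have $W(j)=V(j)+O(1/Q)$. Replacing $V$ by $W$ changes $F$ by at most $C^\ell/Q$, which is negligible compared with $e^{-C\Lambda}$.

Take $g=\tilde g=e^{-4s}$. Let the eigenvector $u$ have its peak at $j_0$, with $u(j_0)=1$ and $|j_0|\le CR$. The eigenvalue equation gives $|E-W(j_0)|\le2g$. The only solution of Eq.~\eqref{res} is $m>3\ell$, so
\[
|W(j)-W(j_0)|\ge e^{-2s}\qquad(|j|\le2\ell,\ j\ne j_0).
\]
On any subinterval $S\subset I$ avoiding $j_0$, the hopping is thus smaller than the diagonal entries by a factor $O(e^{-2s})$. Since $\ell e^{-2s}\to0$, Eq.~\eqref{sine} gives
\begin{equation}
|D_S|\ge\tfrac12\prod_{j\in S}|W(j)-W(j_0)|\ge e^{-C\Lambda}.\label{dom}
\end{equation}
This finishes the proof if $j_0\le0$.

If $j_0\ge1$, Eq.~\eqref{cramer} gives
\begin{equation}
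|D_I|\ge g^{j_0}|D_{[j_0+1,r+\ell]}|\,|u(0)|-e^{-s\ell}.\label{edge}
\end{equation}
It remains to bound $|u(0)|$ from below. Iterating the eigenvalue equation yields
\[
1\le(C/g)^{j_0}\max(|u(0)|,|u(-1)|).
\]
On $[-\ell,-1]$, we have $|u(j)|\le\frac14(|u(j-1)|+|u(j+1)|)$. Comparison with the supersolution $|u(0)|+2^{-(j+\ell+1)}$ gives $|u(-1)|\le|u(0)|+2^{-\ell}$. Since $j_0\le Cs^2$, it follows that $|u(0)|\ge e^{-Cs^3}$. Finally, $s^3\le\Lambda$, so Eqs.~\eqref{dom} and \eqref{edge} give $|D_I|\ge e^{-C\Lambda}$. This proves Lemma~\ref{anchor}.

\section{Phase diagram}\label{phase}

We now prove Theorem~\ref{main}(c). Let $\Pi_g$ project onto the continuous spectral subspace of $h_g$. The RAGE theorem and dominated convergence give
\begin{equation}
p_{\rm dis}(r_0)=\int_{-\pi}^\pi\frac{dK}{2\pi}\,\langle r_0|\Pi_g|r_0\rangle.\label{rage}
\end{equation}
By Theorem~\ref{half}, $\Pi_g=0$ for almost every $g<1$. The momenta with $g>1$ have weight $(2/\pi)\arccos(\Delta/4J)$. This proves the upper bound in Eq.~\eqref{dis}.

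For $g>1$, the two-sided chain has purely absolutely continuous (a.c.) spectrum~\cite{jit,aj}. Cutting a bond is a finite-rank perturbation, so one of its halves has a.c. spectrum. By evenness of the cosine, that half is $h_g$ at some phase. Every other phase is a limit of its translates. Remling's theorem~\cite{remling} states that such limits are reflectionless on the original a.c. support. In particular, both of their halves have a.c. spectrum. Thus $h_g$ has a.c. spectrum for every phase.

The spectral measure of $|r_0\rangle$ is that of $|1\rangle$ multiplied by $p_{r_0-1}(E)^2$, where $p_j$ are the orthonormal polynomials of $h_g$. It therefore has a nonzero a.c. part, and $p_{\rm dis}(r_0)>0$. In one dimension, a state with a nonzero a.c. part has time-averaged second moment at least $cT^2$ (the Guarneri-Combes-Last bound~\cite{last}). Fatou's lemma carries this bound through the integral over $K$.

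Finally, let $w(E)$ be the a.c. spectral density of $|1\rangle$. Avila, Last, and Simon~\cite{als} proved that
\[
\frac1M\sum_{j<M}p_j(E)^2w(E)\longrightarrow\varrho(E)
\]
for almost every phase and almost every $E$ in the a.c. support. Here $\varrho$ is the density of the a.c. part of the density of states. For $g>1$, the two-sided spectrum is purely a.c., so $\varrho$ integrates to one over this support. Fatou's lemma gives
\[
\frac1M\sum_{r_0=1}^M\langle r_0|\Pi_g|r_0\rangle\longrightarrow1.
\]
Fubini's theorem and Eq.~\eqref{rage} complete the proof.

The phase boundary is therefore the line $\Delta=4J$, independent of $\phi$ and $r_0$. For almost every $\phi$, the mean dissociation probability vanishes there as $(2\sqrt2/\pi)(1-\Delta/4J)^{1/2}$. Momentum averaging thus leaves a sharp transition in this observable.

\section{Conclusion and outlook}

We have shown that a pair with quasiperiodic long-range interaction remains bound forever exactly when $\Delta\ge4J$. This holds for every phase and every Diophantine frequency. It proves the infinite-chain and hard-core-boson behavior suggested in Ref.~\cite{zou1}. It also establishes the localization inferred in Ref.~\cite{zou2}, for almost every momentum on the localized side of the critical line.

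The results transfer to a finite open chain before the walls are reached. If both particles start at least $L_0$ sites from the ends, the Dyson series in the hopping agrees with that of the infinite chain below order $L_0$. For $|t|\le L_0/(24J)$, the two states then differ in norm by at most
\[
2\sum_{k\ge L_0}\frac{(4J|t|)^k}{k!}\le2^{2-L_0}.
\]
We do not control repeated reflections, which mix different momenta. Other open questions are the optimal tail exponent, which our proof does not attempt to find, and the binding of three or more particles.

\appendix

\section{Determinant estimates}\label{appA}

Put $\chi_k=k^{\tau/(\tau+1)}\ln2k$. Let $\omega=\beta$, or let $\omega=\alpha$ with $k<Q$. For a set $S$ of at most $k$ consecutive integers and $|{\rm Im}\,z|\le2/k$,
\begin{equation}
\Big|\sum_{j\in S}\ln\max\{|2\sin\pi(z+j\omega)|,\kappa k^{-\tau}\}\Big|\le C\chi_k.\label{sine}
\end{equation}
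Indeed, as a function of the real phase, the summand has mean $O(1/k)$ and variation $O(\ln2k)$. The Erd\H{o}s-Tur\'an inequality with $H\simeq k^{1/(\tau+1)}$ harmonics bounds the counting error for any arc by $C(k/H+H^\tau)$. Koksma's inequality then gives Eq.~\eqref{sine}; see Ref.~\cite{kn} for both inequalities.

By the Diophantine condition, the cutoff affects at most one term. We apply Eq.~\eqref{sine} through the identity
\[
2\cos2\pi z-2\cos2\pi z'=-4\sin\pi(z+z')\sin\pi(z-z').
\]
Write $D_j(z)=q_j(2\cos2\pi z)$, with $q_j$ monic of degree $j$.

\begin{proof}[Proof of Lemma~\ref{upper}]
First replace the ring phase by a complex $x$ with ${\rm Im}\,x=\pm1/k$. Let $E$ be an eigenvalue, and let $M$ be the maximum of $|D_j(z)|$ over $0\le j\le k$ and $|{\rm Im}\,z|\le1/k$. Fix $j$ and $z$ attaining it, and put $\zeta=2\cos2\pi z$.

Let $l=\lceil C_0\chi_k\rceil$, with $C_0$ chosen below. If $j\le2l$, then $M\le C^l$ and the required bound holds. Otherwise, there are $j-2l$ consecutive boxes of length $j$ containing a peak at distance at least $l$ from both ends. Let $z_i$ be their midpoint phases and $\zeta_i=2\cos2\pi z_i$. Equation~\eqref{cramer} gives $|q_j(\zeta_i)|\le2g_1^lM$.

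Divide $q_j$ by $\Omega(\zeta)=\prod_i(\zeta-\zeta_i)$, writing $q_j=\Omega f+f_0$. The remainder $f_0$ is the Lagrange interpolant at the nodes $\zeta_i$. Each sum $z_i+z_{i'}$ has imaginary part $\pm2/k$, so its sine is not affected by the cutoff in Eq.~\eqref{sine}. The differences are controlled by Eq.~\eqref{dca}. Hence $\Omega$ and all Lagrange basis polynomials are bounded at $\zeta$ by $e^{C\chi_k}$, with $C$ independent of $l$. For large enough $C_0$,
\[
|f_0(\zeta)|\le2kg_1^le^{C\chi_k}M\le M/2.
\]

On a circle $|\zeta'|=Ck$ enclosing $\zeta$ and the nodes, bounding the determinant by its row sums gives $|q_j(\zeta')|\le(|\zeta'|+C)^j$. Thus $|q_j/\Omega|\le C(Ck)^{2l}$ on this circle. Since $f$ is the polynomial part of $q_j/\Omega$, Cauchy's formula gives $|f(\zeta)|\le C(Ck)^{2l}$. It follows that
\[
\ln M\le C\chi_k\ln2k\le Ck^{1-\delta}.
\]

To return to real $x$, fix a real $z$. Substitute $E=\mathcal H_g$ in the polynomial $D_k(z)$, and call the resulting matrix $G(x)$. For every integer $\mu\ge1$, the function ${\rm Tr}\,G(x)^\mu$ is entire and periodic in $x$. On the lines ${\rm Im}\,x=\pm1/k$, it is bounded by $Qe^{C\mu k^{1-\delta}}$. The maximum principle gives the same bound for real $x$. Taking the upper limit of $\mu$th roots bounds the spectral radius of $G(x)$ by $e^{Ck^{1-\delta}}$, as required.
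\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
Suppose that none of the alternatives holds. By symmetry, assume that $2z'$ is not $k$-resonant. By Eq.~\eqref{dca}, at most one $|j_0|\le k$ satisfies $\|2z+j_0\alpha\|\le\epsilon_k$.

Choose the phases $z+j\alpha$ with $1\le j\le\lceil k/4\rceil$, or those with $1\le-j\le\lceil k/4\rceil$, so that no sum of two chosen indices equals $j_0$. Add $k+1-\lceil k/4\rceil$ consecutive phases $z'+j\alpha$ with $|j|\le2k/5$. Let $\zeta_0,\dots,\zeta_k$ be the corresponding values of $2\cos2\pi(\cdot)$.

For each $i$, the product $\prod_{i'\ne i}|\zeta_i-\zeta_{i'}|$ splits into four sine products. By Eq.~\eqref{sine}, the product of differences within the same group is at least $e^{-C\chi_k}$. Each of the other three is at least $\epsilon_ke^{-C\chi_k}$. Since $q_k$ is monic,
\[
1=\Big|\sum_i\frac{q_k(\zeta_i)}{\prod_{i'\ne i}(\zeta_i-\zeta_{i'})}\Big|\le(k+1)e^{-\lambda k/4+C\chi_k}.
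\]
This is impossible for large $k$.
\end{proof}

\section{Peaks at complex hopping}\label{appB}

We prove Lemma~\ref{conf}. By compactness of $[0,g_0]$, it suffices to treat a disc around each fixed $g_*\in[0,g_0]$, with radius $\rho$ allowed to depend on $g_*$. The conclusion passes to smaller discs. We choose a large odd constant $k_1$ first, then $\rho$, and finally take $s$ large. Let $Y$ be a component over the disc.

Call a site \emph{marked} for $(g,E)$ if it is a peak or, when the ring has a mirror, the mirror image of a peak. Equation~\eqref{small}, evenness, and the Lipschitz bound on $D_k$ show that a marked site satisfies
\begin{equation}
|D_k(x_y+j\alpha)|\le2e^{-2\lambda k}\qquad(|j|\le2k/5)\label{mark}
\end{equation}
for $k_1\le k\le\sqrt{k_*}$. In particular, it is $k$-singular at these scales.

\emph{Step 1: phases of marked sites.} Suppose that $g_*>0$. The spectrum $\Sigma$ of the two-sided chain with hopping $g_*$ and frequency $\beta$ is a Cantor set~\cite{martini}. The spectrum of $\mathcal H_{g_*}$ lies within $C|\alpha-\beta|^{1/2}$ of $\Sigma$~\cite{ams}. Since $\mathcal H_{g_*}$ is self-adjoint, the spectrum of $\mathcal H_g$ lies within $3\rho$ of $\Sigma$ for $|g-g_*|<\rho$ and large $s$.

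The components of this neighborhood of $\Sigma$ have diameters tending to zero with $\rho$. We can therefore make the diameter of $Y$ as small as we wish, independently of $s$. By Eq.~\eqref{mark} and the Lipschitz bound, all marked sites of all points of $Y$ are then $k_1$-singular for one fixed point of $Y$.

Apply Lemma~\ref{two} with one of these phases held fixed. It confines all of them to $Ck_1$ arcs of length at most $2\epsilon_{k_1}$. We call these the \emph{forbidden arcs}.

\emph{Step 2: a barrier.} There is an integer $b\in[R'+s,R'+R-s]$ with the following properties.
\begin{enumerate}
\item[(B1)] $\|2x_b+j\alpha\|>\epsilon_k$ for all odd $k$ with $k_1\le k\le\sqrt{k_*}$ and all $|j|\le4k^2$.
\item[(B2)] If $g_*>0$, no site within $k_1^2$ of $b$ has its phase in a forbidden arc.
\end{enumerate}
Indeed, by Eq.~\eqref{dca}, requiring $b\alpha$ or $2b\alpha$ to avoid an arc of length $2\epsilon_k$ excludes at most $1+CR\epsilon_k^{1/\tau}$ candidates. The total number excluded is at most
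\[
Cs^{3/2}+Ck_1^3+CR\sum_{k\ge k_1}k^3\epsilon_k^{1/\tau}.
\]
This is less than $R/2$ for large $k_1$ and $s$.

\emph{Step 3: no close pair straddles the barrier.} Suppose that a point of $Y$ has marked sites $y\le b<y'$ with $d=y'-y\le k_*$.

If $d>k_1^2$, choose an odd $k\ge k_1$ with $k^2<d\le(k+2)^2$. Both sites are $k$-singular. The first alternative of Lemma~\ref{two} contradicts Eq.~\eqref{dca}. The other two contradict (B1), since $2d+k\le4k^2$.

If $d\le k_1^2$ and $g_*>0$, we contradict (B2). If $d\le k_1^2$ and $g_*=0$, the eigenvalue equation at the peaks gives
\[
|v(y)-v(y')|\le4\rho+Ce^{-2s}.
\]
However, (B1) and Eq.~\eqref{dca} bound this difference below by $16\kappa k_1^{-2\tau}\epsilon_{k_1}$. This is a contradiction for small $\rho$ and large $s$.

\emph{Step 4: confinement.} If the ring has a mirror, put $b'=m_0-b$. Otherwise, choose $b'$ on the negative side by the reflected version of Step 2. In both cases,
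\[
[-R',R']\subset[b',b]\subset[-R'-R,R'+R].
\]

Suppose that a point of $Y$ has peaks $y\in[b',b]$ and $y'\notin[b',b]$. Apply Eq.~\eqref{sep} with the smallest odd $k\ge\max(k_*,|y'|^{1/3})$. It gives $|y'|\le|y|+k+s$, which forces $|y'|\le k_*^3$ and hence $k=k_*$.

Thus $y'$ or its mirror image lies within $k_*$ of $y$ and outside $[b',b]$. We obtain a close pair of marked sites straddling an endpoint. Step 3 excludes this at $b$. At $b'$, it is excluded by mirror symmetry or by the choice of $b'$.

The points of $Y$ with a peak inside $[b',b]$ form a closed set, because normalized eigenvectors have convergent subsequences. The same holds for the points with a peak outside. These two sets are disjoint and cover the connected set $Y$. The first is nonempty, so the second is empty. This proves Lemma~\ref{conf}.

\end{document}
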